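\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F_\theta}
\newcommand{\SM}{\partial_{SM,\theta}(\Gamma)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sublinearly Morse points are generic]{A Short Proof that Sublinearly Morse Points are Generic in Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wen proved that the sublinearly Morse boundary of a transverse group has full Patterson--Sullivan measure when the Bowen--Margulis--Sullivan measure is finite. We give a short proof, based on the submultiplicativity of operator norms and Birkhoff's theorem. It does not use ergodicity, and it applies to every finite invariant measure of the geodesic flow.
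\end{abstract}
\maketitle

\section{Introduction}

In a symmetric space of higher rank, a quasi-geodesic need not stay near a geodesic. Kapovich--Leeb--Porti \cite{KLP} recovered a Morse lemma for quasi-geodesics whose Cartan projections stay uniformly away from certain walls of the Weyl chamber. In a different direction, Qing--Rafi and Qing--Rafi--Tiozzo \cite{QR,QRT} weakened the Morse property by allowing sublinear errors. The resulting directions are generic for Patterson--Sullivan measures in many settings, by work of Gekhtman--Qing--Rafi \cite{GQR} and Qing--Yang \cite{QY}.

Wen \cite{Wen} combined the two ideas. Let $X=G/K$ be a symmetric space of non-compact type, $\kappa$ the Cartan projection, and $\theta$ a set of simple roots. We write $d_X(g,h)$ for $d_X(gK,hK)$, and call a function $\eta$ on $[0,\infty)$ \emph{sublinear} if $\eta(t)/t\to0$ as $t\to\infty$.

\begin{defn}[{\cite[Definition 1.2]{Wen}}]\label{def:SM}
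A sequence $(h_n)_{n\ge0}$ in $G$ is \emph{$P_\theta$-sublinearly Morse} if the following hold for some $C\ge1$, $a>0$ and sublinear functions $\eta$, $\bar\eta=O(\eta)$, $\eta'=O(\eta)$.
\begin{enumerate}
\item For all $j$, we have $d_X(h_j,h_{j+1})\le\eta(d_X(h_0,h_j))$.
\item The broken geodesic $c$ through $h_0K,h_1K,\dots$, parametrized by arclength, satisfies
\[
\tfrac1C(t-s)-\bar\eta(t)\le d_X(c(s),c(t))\le C(t-s)+\bar\eta(t)\qquad(0\le s\le t<\infty).
\]
\item For all $i\le j$ and $\alpha\in\theta$,
\[
\alpha(\kappa(h_i^{-1}h_j))\ge a\,d_X(h_i,h_j)-\eta'(d_X(h_0,h_j)).
\]
\end{enumerate}
\end{defn}

The limits in the flag manifold of such sequences in a discrete group $\Gamma$ form its \emph{sublinearly Morse boundary} $\SM$. We reprove the main theorem of \cite{Wen}, which is Theorem 6.1 there.

\begin{thm*}[Theorem \ref{main}]
Let $\Gamma\subset G$ be non-elementary and $P_\theta$-transverse, and let $\mu$ be a Patterson--Sullivan measure for $\Gamma$ of critical dimension. If the associated Bowen--Margulis--Sullivan measure is finite, then $\mu(\SM)=1$.
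\end{thm*}

The Bowen--Margulis--Sullivan measure here lives on the geodesic flow of a convex projective model of $\Gamma$, due to Canary--Zhang--Zimmer \cite{CZZ1,CZZ2}. We keep the outline of Wen's proof, which follows \cite{GQR}: a typical geodesic returns to a bounded set with positive frequency, and the returns provide the sequence.

To carry this out, Wen obtains ergodicity from the Hopf--Tsuji--Sullivan dichotomy of \cite{CZZ2}. The orbit points near a geodesic are ordered by nearest point projection and thinned to a separated set. The three conditions are then proved separately, using a Hausdorff distance estimate for Hilbert segments, a comparison lemma for sublinear functions from \cite{QR}, and the superadditivity of simple roots for transverse representations \cite[Lemma 6.6]{CZZ1}. Our proof uses none of these steps, for three reasons.

First, the singular values of a $D\times D$ matrix satisfy
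\[
\log\frac{\sigma_1}{\sigma_2}(g)=2\log\frac{\sigma_1}{\sigma_D}(g)-\log\big(\|{\wedge^2}g\|\,\|g^{-1}\|^2\big).
\]
For an automorphism of a convex domain, the first term on the right is a multiple of Hilbert distance up to a bounded error, and so it adds up along a geodesic. The term subtracted from it is subadditive. Hence the gap on the left is coarsely superadditive along geodesics, and transversality plays no part in this.

Second, we look at the geodesic only at integer times and keep every $N$th return. The resulting sequence is already ordered and separated, and its times grow linearly. All three conditions then follow from the two estimates \eqref{eq:lower} and \eqref{eq:upper}.

Third, almost every point of a set returns to that set with positive frequency, whether or not the measure is ergodic. So the argument works for any finite invariant measure (Proposition \ref{prop:any}).

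We do not claim coarse superadditivity as new. Besides \cite{CZZ1}, see Islam--Weisman \cite{IW} for related estimates along projective geodesics. Controlling $\sigma_1\sigma_2$ by $\wedge^2$ is a standard device, and the comparison with Hilbert distance is in Danciger--Gu\'eritaud--Kassel \cite{DGK}. The other results of \cite{Wen}, including the sublinearly Morse lemma, are neither used nor reproved here.

\section{Setting and Preliminaries}

\subsection{Lie groups and flag manifolds}
As in \cite{Wen}, $G$ is a connected semisimple real Lie group of non-compact type with trivial center, and $K$ is a maximal compact subgroup. The set $\theta$ is non-empty and invariant under the opposition involution $\iota$, and the parabolic subgroup $P_\theta$ contains no simple factor of $G$. Put $\F=G/P_\theta$. The flags transverse to a given flag form an open dense subset of $\F$.

For each $g\in G$ fix a decomposition $g=k_ge^{\kappa(g)}k_g'$ with $k_g,k_g'\in K$, and set $U_\theta(g)=k_gP_\theta$. Since $d_X(g,h)=\|\kappa(g^{-1}h)\|$, there is $A\ge1$ such that
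\begin{equation}\label{eq:root}
\alpha(\kappa(g^{-1}h))\le A\,d_X(g,h)\qquad(\alpha\in\theta,\ g,h\in G).
\end{equation}

\begin{fact}[{see \cite[Proposition 2.3]{CZZ2}}]\label{fact:KAK}
Suppose that $\alpha(\kappa(h_n))\to\infty$ for all $\alpha\in\theta$ and that $U_\theta(h_n)\to\zeta^+$. Then, along a subsequence, $h_n\zeta\to\zeta^+$ for all $\zeta$ in an open dense subset of $\F$.
\end{fact}

Indeed, $e^{\kappa(h_n)}$ contracts the open Bruhat cell to the point $P_\theta$, locally uniformly, and we may assume that $k_{h_n}$ and $k'_{h_n}$ converge.

A discrete subgroup $\Gamma\subset G$ is \emph{$P_\theta$-divergent} if $\min_{\alpha\in\theta}\alpha(\kappa(h_n))\to\infty$ for every sequence of distinct elements $h_n\in\Gamma$. Its limit set $\Lambda_\theta(\Gamma)$ consists of the limits of $U_\theta(h_n)$ along such sequences. Its sublinearly Morse boundary $\SM$ consists of the limits of $U_\theta(h_n)$ along $P_\theta$-sublinearly Morse sequences in $\Gamma$.

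A $P_\theta$-divergent group is \emph{$P_\theta$-transverse} if distinct limit points are transverse, and \emph{non-elementary} if it has at least three limit points. A non-elementary $P_\theta$-transverse group acts minimally on its limit set, as does every non-elementary convergence group; see \cite[Proposition 3.3]{CZZ1} and \cite{Tuk}.

\subsection{Patterson--Sullivan measures}
Let $\mathfrak a_\theta^*$ be the span of the fundamental weights of the roots in $\theta$. For $\phi\in\mathfrak a_\theta^*$, let $\delta_\phi$ be the critical exponent of $\sum_{h\in\Gamma}e^{-s\phi(\kappa(h))}$. The group is \emph{$\phi$-divergent} if this series diverges at $s=\delta_\phi$. A \emph{$\phi$-Patterson--Sullivan measure} of dimension $\delta_\phi$ is a probability measure $\mu$ on $\Lambda_\theta(\Gamma)$ such that
\[
h_*\mu=e^{-\delta_\phi\,\phi(B_\theta(h^{-1},\,\cdot\,))}\,\mu\qquad(h\in\Gamma),
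\]
where $B_\theta$ is the partial Iwasawa cocycle. We only need that the support of such a measure is $\Gamma$-invariant. By minimality, the support is then all of $\Lambda_\theta(\Gamma)$ when $\Gamma$ is non-elementary and $P_\theta$-transverse.

\subsection{Properly convex domains}
A \emph{properly convex domain} $\Omega\subset\mathbb P(\R^D)$ is a bounded convex open subset of an affine chart. Its Hilbert metric is
\[
d_H(p,q)=\frac12\log\frac{|q-p'|\,|p-q'|}{|p-p'|\,|q-q'|},
\]
where $p',q'\in\partial\Omega$ and the points $p',p,q,q'$ lie on a line in this order. Line segments are geodesics, which we call \emph{straight}. The group $\Aut(\Omega)$ of projective maps preserving $\Omega$ acts by isometries. Fix a base point $o\in\Omega$.

For $g\in\mathrm{PGL}(D,\R)$ with singular values $\sigma_1\ge\dots\ge\sigma_D$, define
\[
\gap(g)=\log\frac{\sigma_1}{\sigma_2},\qquad
F(g)=\log\frac{\sigma_1\sigma_2}{\sigma_D^2}=\log\big(\|{\wedge^2}g\|\,\|g^{-1}\|^2\big).
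\]

\begin{lemma}\label{lem:key}
We have $F(gh)\le F(g)+F(h)$ for all $g,h$. Moreover, there is $E\ge0$ such that
\[
\big|\gap(g)+F(g)-4\,d_H(o,go)\big|\le E\qquad(g\in\Aut(\Omega)).
\]
\end{lemma}

\begin{proof}
The first claim holds because operator norms are submultiplicative. Since $\gap(g)+F(g)=2\log(\|g\|\,\|g^{-1}\|)$, the second is \cite[Proposition 10.1]{DGK}. We include a proof, using the description of $d_H$ by cones \cite{Bir}.

Let $\mathcal C\subset\R^D$ be one of the two closed convex cones over $\overline\Omega$, and let $u\in\mathcal C$ represent $o$. Write $w\preceq w'$ if $w'-w\in\mathcal C$. The set $\{w:-u\preceq w\preceq u\}$ is the unit ball of a norm $\|\cdot\|_u$. Represent $g$ by a matrix with $g\mathcal C=\mathcal C$. This matrix and its inverse preserve $\preceq$, so their operator norms are
\[
\|g\|_u=\min\{\lambda:gu\preceq\lambda u\},\qquad \|g^{-1}\|_u=\min\{\lambda:u\preceq\lambda gu\}.
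\]
The product of these numbers is $e^{2d_H(o,go)}$. This is clear if $go=o$. Otherwise write $u=w_1+w_2$ and $gu=\lambda_1w_1+\lambda_2w_2$ with $w_1,w_2\in\partial\mathcal C$ and $\lambda_1>\lambda_2>0$; then the product and the cross ratio both equal $\lambda_1/\lambda_2$. Finally, $\|\cdot\|_u$ is equivalent to the Euclidean norm.
\end{proof}

\section{Transverse Representations}\label{sec:model}

The main theorem is stated in terms of a convex projective model of the $P_\theta$-transverse group $\Gamma$. Such a model consists of a properly convex domain $\Omega$, a discrete group $\Gamma_0\subset\Aut(\Omega)$, an isomorphism $\rho:\Gamma_0\to\Gamma$, and an equivariant homeomorphism $\xi:\Lambda\to\Lambda_\theta(\Gamma)$. Here $\Lambda\subset\partial\Omega$ is the set of accumulation points of $\Gamma_0$-orbits in $\Omega$. Of the properties required of the model in \cite[Section 3]{Wen}, we use the following four.
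\begin{enumerate}
\item[(M1)] $\min_{\alpha\in\theta}\alpha(\kappa(\rho(g)))=\gap(g)$ for all $g\in\Gamma_0$.
\item[(M2)] There is $L>0$ such that $d_X(e,\rho(g))\le L\,(d_H(o,go)+1)$ for all $g\in\Gamma_0$.
\item[(M3)] The open segment between two distinct points of $\Lambda$ lies in $\Omega$.
\item[(M4)] If $g_n\in\Gamma_0$, $g_no\to y\in\Lambda$ and $g_n^{-1}o\to x\in\Lambda$, then $\rho(g_n)\zeta\to\xi(y)$ for every flag $\zeta$ transverse to $\xi(x)$.
\end{enumerate}
Properties (M1) and (M2) come from items (2) and (4) in \cite[Theorem 3.1]{Wen}. Property (M3) is part of the definition of a projectively visible group, and (M4) is part of the definition of a transverse representation.

\begin{rmk}
Models are constructed in \cite[Theorem 4.2]{CZZ1} and \cite[Theorem 6.2]{CZZ2}. The model is part of the data of the main theorem, because it defines the measure that is assumed to be finite. So (M1)--(M4) are hypotheses here, as they are in \cite{Wen}, and the construction does not enter the proof.
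\end{rmk}

\subsection{The Bowen--Margulis--Sullivan measure}
Let $S_{\Gamma_0}\Omega$ be the set of unit tangent vectors $v$ whose straight geodesic $\gamma_v$ has both endpoints $v^\pm=\gamma_v(\pm\infty)$ in $\Lambda$. The geodesic flow $\psi^t$ acts on this set and on the quotient $Y=\Gamma_0\backslash S_{\Gamma_0}\Omega$. By (M3), there are Hopf coordinates
\[
S_{\Gamma_0}\Omega\cong\{(x,y)\in\Lambda^2:x\ne y\}\times\R,\qquad x=v^-,\quad y=v^+.
\]
Let $\mu$ and $\bar\mu$ be Patterson--Sullivan measures of dimension $\delta_\phi$ for $\phi$ and $\phi\circ\iota$, regarded as measures on $\Lambda$ by means of $\xi$. The \emph{Bowen--Margulis--Sullivan measure} has the form
\begin{equation}\label{eq:BMS}
dm=J(x,y)\,d\bar\mu(x)\,d\mu(y)\,dt,\qquad J>0,
\end{equation}
where $J$ is an exponential of a Gromov product, chosen to make $m$ invariant under $\Gamma_0$; see \cite{CZZ2}. It induces a $\psi^t$-invariant measure $\bar m$ on $Y$. A subset of $Y$ is $\bar m$-null exactly when its preimage is $m$-null.

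\section{Main Theorem}

Fix a $P_\theta$-transverse group $\Gamma\subset G$ and a model as in Section \ref{sec:model}.

\begin{thm}[Main Theorem]\label{main}
Suppose that $\Gamma$ is non-elementary and that $\phi\in\mathfrak a_\theta^*$ has $\delta_\phi<\infty$. Let $\mu$ and $\bar\mu$ be Patterson--Sullivan measures of dimension $\delta_\phi$ for $\phi$ and $\phi\circ\iota$. If $\bar m$ is finite, then $\SM$ contains a Borel set of full $\mu$-measure.
\end{thm}

The statement in \cite{Wen} also assumes that $\Gamma$ is $\phi$-divergent. We will not need this.

\subsection{A sufficient condition for being sublinearly Morse}

\begin{thm}\label{criterion}
Let $\gamma$ be a unit speed straight geodesic ray with endpoint $y\in\Lambda$. Suppose that for some $r>0$ the set $\mathcal R=\{n\in\N:d_H(\gamma(n),\Gamma_0o)<r\}$ has a positive density
\[
M=\lim_{n\to\infty}\frac{\#(\mathcal R\cap[0,n))}{n}>0.
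\]
Then $\xi(y)\in\SM$.
\end{thm}

Fix such $\gamma$ and $r$. We construct a sequence, check Definition \ref{def:SM}, and identify the limit.

\begin{prop}\label{prop:gap}
There are elements $g_n\in\Gamma_0$, integers $0\le t_0<t_1<\cdots$ and $\tau>0$ such that $d_H(g_no,\gamma(t_n))<r$, $t_n/n\to\tau$, and
\[
\gap(g_i^{-1}g_j)\ge j-i\qquad(i\le j).
\]
\end{prop}

\begin{proof}
Put $B=E+8r$. By $P_\theta$-divergence and (M1), only finitely many $g\in\Gamma_0$ have $\gap(g)<2B+1$. Choose an integer $N\ge1$ larger than $d_H(o,go)+2r$ for all of them.

List $\mathcal R$ as $s_0<s_1<\cdots$, so that $s_n/n\to1/M$, and put $t_n=s_{Nn}$. Then $t_{n+1}-t_n\ge N$ and $t_n/n\to\tau:=N/M$. Choose $g_n\in\Gamma_0$ with $d_H(g_no,\gamma(t_n))<r$. Since $\gamma$ is a geodesic,
\begin{equation}\label{eq:track}
\big|d_H(o,g_i^{-1}g_jo)-(t_j-t_i)\big|\le2r\qquad(i\le j).
\end{equation}
In particular $\gap(g_n^{-1}g_{n+1})\ge2B+1$, by the choice of $N$. By \eqref{eq:track} and Lemma \ref{lem:key}, $\gap(g_i^{-1}g_j)$ is within $B$ of $4(t_j-t_i)-F(g_i^{-1}g_j)$. As $F$ is subadditive, for $i<j$ we get
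\begin{align*}
\gap(g_i^{-1}g_j)&\ge\sum_{n=i}^{j-1}\big(4(t_{n+1}-t_n)-F(g_n^{-1}g_{n+1})\big)-B\\
&\ge\sum_{n=i}^{j-1}\big(\gap(g_n^{-1}g_{n+1})-B\big)-B\ \ge\ (B+1)(j-i)-B\ \ge\ j-i.
\end{align*}
The case $i=j$ is trivial.
\end{proof}

\begin{prop}\label{prop:SM}
The sequence $h_n=\rho(g_n)$ is $P_\theta$-sublinearly Morse.
\end{prop}

\begin{proof}
Let $\ell_j=\sum_{n<j}d_X(h_n,h_{n+1})$, and put $L'=L(2r+2)$ and $Q=\max(A,L'\tau)\ge1$. Proposition \ref{prop:gap}, (M1) and \eqref{eq:root} give
\begin{equation}\label{eq:lower}
j-i\le\alpha(\kappa(h_i^{-1}h_j))\le Q\,d_X(h_i,h_j)\qquad(i\le j,\ \alpha\in\theta).
\end{equation}
By (M2), \eqref{eq:track} and $t_{n+1}-t_n\ge1$, we have $d_X(h_n,h_{n+1})\le L'(t_{n+1}-t_n)$. Summing,
\[
\ell_j-\ell_i\le L'(t_j-t_i)\le Q(j-i)+\eps(j),\qquad\text{where }\ \eps(R)=2L'\max_{0\le n\le R}|t_n-\tau n|.
\]
The function $\eps$ is non-decreasing, and it is sublinear because $t_n/n\to\tau$. The same is then true of $\eta_0(R)=Q+\eps(QR+1)$. If $d_X(h_0,h_j)\le R$, then $j\le QR$ by \eqref{eq:lower}. Hence
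\begin{equation}\label{eq:upper}
\ell_{j+1}-\ell_i\le Q(j-i)+\eta_0(R)\qquad\text{whenever }i\le j\text{ and }d_X(h_0,h_j)\le R.
\end{equation}
We now check Definition \ref{def:SM} with $\eta=\bar\eta=\eta'=3\eta_0$, $a=1/Q$ and $C=Q^2$.

Take $R=d_X(h_0,h_j)$. Condition (1) follows from the case $i=j$ of \eqref{eq:upper}. Condition (3) follows from
\[
d_X(h_i,h_j)\le\ell_{j+1}-\ell_i\le Q\,\alpha(\kappa(h_i^{-1}h_j))+\eta_0(R).
\]

For (2), note that $\ell_j\to\infty$ by \eqref{eq:lower}, and that $d_X(c(s),c(t))\le t-s$. Given $s\le t$, choose $i\le j$ with $\ell_i\le s<\ell_{i+1}$ and $\ell_j\le t<\ell_{j+1}$. Both $h_i$ and $h_j$ are within $t$ of $h_0$, so \eqref{eq:upper} applies with $R=t$. For the pairs $(i,i)$ and $(j,j)$, it shows that $c(s)$ and $c(t)$ are within $\eta_0(t)$ of $h_iK$ and $h_jK$ respectively. For the pair $(i,j)$, together with \eqref{eq:lower}, it gives
\[
t-s\le\ell_{j+1}-\ell_i\le Q^2d_X(h_i,h_j)+\eta_0(t)\le Q^2\big(d_X(c(s),c(t))+3\eta_0(t)\big).\qedhere
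\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
It remains to show that $U_\theta(h_n)\to\xi(y)$. By compactness, it suffices to treat a subsequence along which $U_\theta(h_n)\to\zeta^+$, $g_no\to y'$ and $g_n^{-1}o\to x$. Since $d_H(o,g_n^{\pm1}o)\to\infty$, the points $x$ and $y'$ lie in $\Lambda$.

If $y'\ne y$, then by (M3) the line through $y'$ and $y$ meets $\overline\Omega$ exactly in $[y',y]$. The cross ratio formula then gives $d_H(g_no,\gamma(t_n))\to\infty$, which is false. So $y'=y$, and (M4) shows that $h_n\zeta\to\xi(y)$ for $\zeta$ in an open dense set.

The $h_n$ are distinct by \eqref{eq:lower}, and $\Gamma$ is $P_\theta$-divergent, so Fact \ref{fact:KAK} applies. Along a further subsequence, $h_n\zeta\to\zeta^+$ for $\zeta$ in another open dense set. The two sets meet, so $\zeta^+=\xi(y)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{prop}\label{prop:any}
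Let $\nu$ be a finite $\psi^1$-invariant Borel measure on $Y$. There is a $\nu$-null Borel set $Z\subset Y$ such that $\xi(v^+)\in\SM$ for every $v\in S_{\Gamma_0}\Omega$ whose image is not in $Z$.
\end{prop}

\begin{proof}
For $r=1,2,\dots$, let $Y_r\subset Y$ be the image of the set of vectors based at distance less than $r$ from $\Gamma_0o$. By Birkhoff's theorem, the frequency
\[
f_r=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\mathbf 1_{Y_r}\circ\psi^j
\]
exists almost everywhere, and $\int_Wf_r\,d\nu=\nu(W\cap Y_r)$ for every $\psi^1$-invariant Borel set $W$. Taking $W=\{f_r=0\}$ shows that $f_r>0$ almost everywhere on $Y_r$. The sets $Y_r$ cover $Y$, so outside a null Borel set $Z$ some $f_r$ exists and is positive. If the image of $v$ is not in $Z$, then Theorem \ref{criterion} applies to the ray $\gamma_v|_{[0,\infty)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{prop:any} to $\bar m$. The preimage $\tilde Z$ of $Z$ is $m$-null. By \eqref{eq:BMS} and Fubini's theorem, for every $y$ in a Borel set of full $\mu$-measure, the slice $\{(x,t):(x,y,t)\in\tilde Z\}$ is null for $\bar\mu\otimes dt$. Since $\bar\mu$ has full support, $(\Lambda\setminus\{y\})\times\R$ is not null. So some vector $(x,y,t)$ lies outside $\tilde Z$, and therefore $\xi(y)\in\SM$.
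\end{proof}

\end{document}
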